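\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\baselineskip = 18pt

\begin{center}
{\bf THE EXACT HAWKING SPECTRUM OF THE DILATON BLACK HOLE\\ FOR A GENERAL DISPERSION RELATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}
\begin{center}
{\bf ABSTRACT}
\end{center}

\noindent In horizon-regular coordinates the two-dimensional dilaton black hole is an exponential flow. We use this fact to solve the Hawking problem exactly for a scalar field with a general dispersion relation, introduced so that left and right movers do not mix. The dispersion need not be weak, polynomial or analytic. The number of emitted particles is a ratio of residues of a rational function built from the real wave numbers at the given frequency. For a monotonic dispersion relation with bounded phase velocity, the spectrum is exactly Planckian in the wave number. The same formula solves every increasing hyperbolic tangent flow, with or without a horizon.

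\bigskip\bigskip
\noindent{1- INTRODUCTION}
\bigskip

Followed back in time, a Hawking quantum [1] is squeezed against the horizon and its wave number grows without bound. The usual derivation therefore needs coordinates that are regular at the horizon, and it needs the relativistic wave equation at all wavelengths. The second assumption can be tested by changing the dispersion relation in the freely falling frame [2]. Painlev\'e-Gullstrand coordinates are adapted to that frame.

For the black hole of the CGHS model [3], Alves [4] wrote down such coordinates and used them to obtain the temperature $\lambda/2\pi$ of a relativistic field. With dispersion, the general results are approximations based on near-horizon, WKB or saddle point methods [5,6]. Exact results for smooth flows concern particular dispersion relations. Quartic dispersion has been solved on a linear flow [7]. On a hyperbolic tangent profile, the Korteweg-de Vries model has been solved in the limit of zero frequency [8], and fourth order dielectric models have been solved by hypergeometric functions [9].

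Here we obtain the exact spectrum for a general dispersion relation, on the line element of [4] and on a family of flows that contains it. In the simplest case, quanta with wave number $p$ at infinity are emitted with occupation number $1/(e^{2\pi p/\lambda}-1)$, however strong the dispersion. The wave equation is that of Sch\"utzhold and Unruh [6], and working in momentum space goes back to Brout et al.\ [5]. We solve it by the classical Cauchy integral method for scalar Riemann-Hilbert problems [10]. Problems of this type were used for step-like flows by Robertson [11].

Section 2 gives the line element, the field and the assumptions. The modes are constructed in Section 3 and the particles are counted in Section 4. In Section 5 we apply the result to the temperature and the luminosity.

\bigskip\bigskip
\noindent{2- THE LINE ELEMENT AND THE WAVE EQUATION}
\bigskip

The regular line element of [4] is
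\begin{equation}
ds^2=-\Big(1-\frac{2M}{r}\Big)dt^2+\frac{1}{\lambda r}\sqrt{\frac{2M}{r}}\,dt\,dr+\frac{dr^2}{4\lambda^2r^2}.
\end{equation}
With $r=2Me^{2\lambda x}$ it becomes the member $\epsilon=0$ of the family
\begin{equation}\label{metric}
ds^2=-dt^2+(dx-v\,dt)^2,\qquad v(x)=-\frac{1}{e^{\lambda x}+\epsilon},\qquad \epsilon\ge0 .
\end{equation}
For $\epsilon=0$ the horizon is at $x=0$ and the singularity at $x=-\infty$. For $\epsilon>0$ the flow is a hyperbolic tangent. If $0<\epsilon<1$ it describes a black hole with a nonsingular interior and surface gravity $\lambda(1-\epsilon)$. We set $\lambda=1$ until Section 5.

Let $P=-i\partial_x$, and let the phase velocity $c(k)$ be a real even function. The Hamiltonian of the field is
\begin{equation}
H=\int dx\,\Big[\tfrac12\Pi\, c(P)\Pi+\tfrac12\phi'\,c(P)\phi'-v\,\Pi\phi'\Big].
\end{equation}
For $c=1$ this is the massless scalar on (\ref{metric}). In general a wave has frequency $F(k)=kc(k)$ in the falling frame. The right-moving current $J=(\phi'-\Pi)/\sqrt2$ decouples and obeys
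\begin{equation}
\partial_tJ+\partial_x\big[(c(P)+v)J\big]=0,\qquad [J(x),J(x')]=-i\delta'(x-x').
\end{equation}
This is the equation studied in [6]. For cubic $F$ it is the linear Korteweg-de Vries equation of [8]. A constant can be moved from $v$ to $c$ in it, and we do not require $c(0)=1$, so every increasing hyperbolic tangent flow is included.

The operator $a=\int\bar u J\,dx$ is independent of time if
\begin{equation}\label{wave}
\partial_tu+(c(P)+v)\,\partial_xu=0 .
\end{equation}
In terms of the unitary Fourier transform, $[a,a^\dagger]=\int k|\hat u|^2dk$. At a time $t_0$ we put the field in the vacuum of the flat slice $t=t_0$, the state annihilated by the modes with $k>0$. Then
\begin{equation}\label{N}
\langle a^\dagger a\rangle=N(t_0)=\int_{-\infty}^0|k|\,|\hat u(t_0,k)|^2dk .
\end{equation}
The Hawking spectrum is the limit of $N(t_0)$ as $t_0\to-\infty$, for a solution $u$ that becomes an outgoing packet at late times.

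Let $S$ be the strip $-1<{\rm Im}\,z<0$. If $G(z)$ is analytic in $S$, and continuous and polynomially bounded on its closure, then $G(k)$ and $G(k-i)$ are the transforms of a distribution $h$ and of $e^{-x}h$. Hence (\ref{wave}) follows from
\begin{equation}\label{fourier}
\partial_t\hat u=-iF\hat u+iG(k-i),\qquad k\hat u=G(k)+\epsilon\,G(k-i),
\end{equation}
because the second equation says that $e^{-x}h=-vPu$. At frequency $\omega$ these equations read
\begin{equation}\label{stat}
A\hat u=G(k-i),\qquad B\hat u=G(k),\qquad A=F(k)-\omega,\quad B=k-\epsilon A .
\end{equation}

The real zeros of $A$ are the waves at $x=+\infty$, with group velocity $A'$. For $\epsilon>0$ the real zeros of $B$ are the waves at $x=-\infty$, with group velocity $-B'/\epsilon$. For $\epsilon=0$ the zero $k=0$ of $B$ is the wave that falls into the singularity. In all cases we call a zero {\it outgoing} if the function increases there, and {\it incoming} if it decreases.

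We assume that $F$ is smooth and polynomially bounded. We consider an outgoing wave with $p>0$, $F'(p)>0$ and $\omega=F(p)\neq0$, so that $A$ and $B$ have no common zero. We call $p$ {\it regular} if the following three conditions hold.

\medskip
\noindent (i) The real zeros of $A$ and $B$ are simple.

\medskip
\noindent (ii) For some $k_0,\delta>0$ and all $|k|\ge k_0$, we have $|A|\ge\delta(1+|A'|)$ and $|B|\ge\delta(1+|B'|)$.

\medskip
\noindent By (ii), $AB$ has a definite sign at each end $k\to\pm\infty$. We call the end {\it open} and put $\eta_\pm=0$ if $AB>0$ there. Otherwise we call it {\it closed} and put $\eta_\pm=1$.

\medskip
\noindent (iii) At an open end,
\begin{equation}\label{tau}
\tau(k)=\int_{\pm k_0}^k\frac{s\,ds}{A(s)B(s)}=\int_{\pm k_0}^k\Big(\frac1A+\frac\epsilon B\Big)ds\ \longrightarrow\ \infty .
\end{equation}

\medskip
Condition (iii) says that a ray needs an infinite time to come from infinite wave number. At an open end $A$ and $B$ have the sign of $k$ and $|B|\le|k|$. So (iii) is automatic if $\epsilon>0$, and also if $c$ is bounded. Conditions (i) and (ii) exclude threshold frequencies and periodic lattice dispersion, and they leave finitely many zeros. All three conditions persist in a small interval of frequencies, to which we restrict from now on.

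\bigskip\bigskip
\noindent{3- THE MODES}
\bigskip

By (\ref{stat}) we must solve $G(k-i)=(A/B)\,G(k)$. Let $\mathcal A_+$ be the set of outgoing zeros of $A$ other than $p$, and $\mathcal B_+$ the set of outgoing zeros of $B$. Let $\mathcal A_-$ and $\mathcal B_-$ be the sets of incoming zeros. Put $\mathcal O=\mathcal A_+\cup\mathcal B_+$ and $\mathcal I=\mathcal A_-\cup\mathcal B_-$.

Since $B+\epsilon A=k$, we have ${\rm sgn}A+{\rm sgn}B=\pm2(1-\eta_\pm)$ at $\pm\infty$. Counting sign changes gives $1+|\mathcal O|-|\mathcal I|=2-\eta_+-\eta_-$, that is,
\begin{equation}\label{d}
d\equiv1+|\mathcal I|-|\mathcal O|=\eta_++\eta_- .
\end{equation}
We remove the zeros by writing
\begin{equation}\label{factor}
\frac AB=(-1)^{\eta_+}\,e^{\ell(k)}\,\frac{\prod_{A(q)=0}(k-q)}{\prod_{B(q)=0}(k-q)} .
\end{equation}
The function $\ell$ is real and smooth in $(\omega,k)$. By (ii), $\ell$ and each of its $\omega$-derivatives have a bounded $k$-derivative.

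For a real function $\ell$ with bounded derivative, define in $S$
\begin{equation}
\mathcal K\ell(z)=\frac i2\int_{-\infty}^\infty\ell(s)\,\big[\coth\pi(z-s)+\tanh\pi s\big]\,ds .
\end{equation}
The kernel has period $i$, so the Plemelj formulae give the boundary values
\begin{equation}\label{plemelj}
\mathcal K\ell(k)=i\theta(k)-\tfrac12\ell(k),\qquad \mathcal K\ell(k-i)=i\theta(k)+\tfrac12\ell(k),
\end{equation}
where $\theta$ is a real principal value integral. We also have, uniformly for $0\le y\le1$,
\begin{equation}\label{Kest}
\mathcal K\ell(k-iy)=i\int_0^k\ell\,ds+(y-\tfrac12)\,\ell(k)+O(\sup|\ell'|).
\end{equation}
To see this, split the kernel as
$$[{\rm sgn}(k-s)+{\rm sgn}\,s]+[\coth\pi(z-s)-{\rm sgn}(k-s)]+[\tanh\pi s-{\rm sgn}\,s].$$
The first bracket gives the integral in (\ref{Kest}). The second has integral $i(1-2y)$, and its product with $k-s$ is bounded by $Ce^{-\pi|k-s|}$. The third is odd and decays exponentially.

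The linear factors in (\ref{factor}) are produced by $\gamma_q(z)=\Gamma(i(z-q))$ and $\tilde\gamma_q(z)=\Gamma(1-i(z-q))$, which obey
\begin{equation}\label{gam}
\frac{\gamma_q(z-i)}{\gamma_q(z)}=i(z-q),\qquad \frac{\tilde\gamma_q(z-i)}{\tilde\gamma_q(z)}=\frac{i}{z-q}.
\end{equation}
With $\nu=\pi(\eta_--\eta_+)/2$, the mode is
\begin{equation}\label{mode}
G_\omega(z)=e^{\nu z+\mathcal K\ell(z)}\;\gamma_p(z)\;
\frac{\prod_{\mathcal A_-}\gamma_q(z)\,\prod_{\mathcal B_-}\tilde\gamma_q(z)}{\prod_{\mathcal A_+}\tilde\gamma_q(z)\,\prod_{\mathcal B_+}\gamma_q(z)} .
\end{equation}
Indeed, by (\ref{plemelj}) and (\ref{gam}) the ratio $G_\omega(k-i)/G_\omega(k)$ is the right side of (\ref{factor}) with the sign replaced by $e^{-i\nu}i^d$. By (\ref{d}) this factor equals $(-1)^{\eta_+}$.

The function $G_\omega$ is analytic in $S$. Its only singularities on the boundary are simple poles, at $z=p$, at $z=q$ for $q\in\mathcal A_-$, and at $z=q-i$ for $q\in\mathcal B_-$. It vanishes at the points of $\mathcal B_+$. We define $\hat u_\omega=G_\omega(k)/B=G_\omega(k-i)/A$, using the first form near the zeros of $A$ and the second near those of $B$, with boundary values taken from inside $S$. Then (\ref{stat}) holds in the sense of distributions. The only singular terms of $\hat u_\omega$ are smooth multiples of
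\begin{equation}\label{poles}
\frac1{F-\omega-i0}\ \hbox{ at }p,\qquad \frac1{F-\omega+i0}\ \hbox{ at }\mathcal A_-,\qquad \frac1{F-k/\epsilon-\omega+i0}\ \hbox{ at }\mathcal B_- .
\end{equation}

The mode depends on the whole function $F$, but the quadratic expression that determines the particle number does not. Put
\begin{equation}
R_\omega(z)=\overline{G_\omega(\bar z-i)}\;G_\omega(z).
\end{equation}
This is analytic in $S$, and on the real axis it equals $(A/B)|G_\omega|^2$. There we have
$$|e^{\mathcal K\ell}|^2=e^{-\ell},\qquad |\gamma_q|^2=\frac{\pi}{(k-q)\sinh\pi(k-q)},\qquad|\tilde\gamma_q|^2=\frac{\pi(k-q)}{\sinh\pi(k-q)} .$$
Thus $\ell$ and all the linear factors cancel, leaving
\begin{equation}
R_\omega(z)=(-1)^{\eta_+}\pi^d\,e^{2\nu z}\,\frac{\prod_{\mathcal O}\sinh\pi(z-q)}{\sinh\pi(z-p)\,\prod_{\mathcal I}\sinh\pi(z-q)}
\end{equation}
on the real axis, and by continuation in all of $S$. With $w=e^{2\pi z}$ and $w_q=e^{2\pi q}$ this is
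\begin{equation}\label{r}
R_\omega=C_\omega\,w\,\rho(w),\qquad
\rho(w)=\frac{w^{\eta_--1}\,\prod_{q\in\mathcal O}(w-w_q)}{(w-w_p)\,\prod_{q\in\mathcal I}(w-w_q)},
\end{equation}
where $C_\omega$ is a nonzero constant.

\bigskip\bigskip
\noindent{4- THE NUMBER OF PARTICLES}
\bigskip

Let $g(p)$ be smooth, supported in our small interval of regular wave numbers, and normalized by $\int p|g|^2dp=1$. Since $G_\omega(p-i)\neq0$, we can define $f$ by $g(p)=2\pi i f(\omega)G_\omega(p-i)$, with $\omega=F(p)$. Consider the packet
\begin{equation}\label{packet}
\hat u(t,k)=\int f(\omega)e^{-i\omega t}\hat u_\omega(k)\,d\omega,\qquad G(t,z)=\int f(\omega)e^{-i\omega t}G_\omega(z)\,d\omega .
\end{equation}
Each pole moves with nonzero speed as $\omega$ varies, so near a pole these are Cauchy integrals with a smooth density. They are therefore continuous up to the boundary of $S$, and they solve (\ref{fourier}).

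\medskip
\noindent{\it Large wave numbers.} Stirling's formula and (\ref{Kest}) give, up to factors bounded above and below,
\begin{equation}\label{size}
|G_\omega(k-iy)|\asymp|A/B|^{y-1/2}e^{-\pi\eta_\pm|k|},\qquad k\to\pm\infty .
\end{equation}
So at a closed end the packet decays exponentially, uniformly in $t$.

At an open end we apply (\ref{Kest}) to $\partial_\omega\ell$ and $\partial_\omega^2\ell$. Each zero $q$ contributes to the integral term a multiple of $\ln|k|$. This cancels against the derivative of the corresponding Gamma function, because $\Gamma'/\Gamma=\ln|k|+O(1)$ and $(\Gamma'/\Gamma)'=O(1/k)$. As $\partial_\omega\ln|A/B|=-k/(AB)$, what remains is
\begin{equation}
\partial_\omega\ln G_\omega=-i\tau+O(1),\qquad \partial_\omega^2\ln G_\omega=-i\,\partial_\omega\tau+O(1).
\end{equation}
By (ii) and (\ref{tau}), $|\partial_\omega\tau|\le C\tau$, and $A$, $B$, $\tau$ change only by bounded factors over the support of $f$.

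When $t+\tau$ is large we write $e^{-i\omega t}G_\omega=D^{-1}\partial_\omega(e^{-i\omega t}G_\omega)$, where $D=-i(t+\tau)+O(1)$, and integrate by parts once in (\ref{packet}). Otherwise we use (\ref{size}) directly. For $t$ bounded below, with $t_+=\max(t,0)$, this gives
\begin{equation}\label{decay}
|G(t,k-iy)|\le\frac{C|A/B|^{y-1/2}}{1+t_++\tau},\qquad
|k|\,|\hat u(t,k)|^2\le\frac{C\,|d\tau/dk|}{(1+t_++\tau)^2}.
\end{equation}
In particular $G$ is polynomially bounded, $u$ solves (\ref{wave}), and $\int(1+|k|)|\hat u|^2dk$ is finite.

\medskip
\noindent{\it Late times.} Let $t\to+\infty$. On a bounded range of $k$, the smooth part of $\hat u_\omega$ and the terms with $+i0$ in (\ref{poles}) give a vanishing contribution to (\ref{packet}). The term at $p$ gives $2\pi i f(F(k))\,G_{F(k)}(k-i)\,e^{-iF(k)t}+o(1)$. The tails vanish by (\ref{decay}) at an open end, and by the Riemann-Lebesgue lemma and dominated convergence at a closed end. Hence
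\begin{equation}\label{late}
\int(1+|k|)\,\big|\hat u(t,k)-g(k)e^{-iF(k)t}\big|^2dk\longrightarrow0 .
\end{equation}
So $u$ is the outgoing packet with profile $g$, and $N(+\infty)=0$.

\medskip
\noindent{\it Uniqueness.} It is enough to show that the $L^2$ norm of a solution cannot decrease with time, for then two solutions with the same late-time limit coincide.

For $\epsilon>0$, every solution continuous in $L^2$ obeys $\partial_t\|u\|^2=\int v'|u|^2dx\ge0$. This computation is justified by Friedrichs' lemma [12]: for Lipschitz $v$, the commutator of $v\partial_x$ with a mollifier is uniformly bounded on $L^2$ and tends strongly to zero.

For $\epsilon=0$ we admit the $L^2$ solutions that decay towards the singularity in the following sense. The function $\hat u=G/z$ is analytic in $S$ and continuous on its closure, and for large $|k|$, locally uniformly in $t$,
\begin{equation}\label{class}
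|\hat u(t,k-iy)|\le C|k|^{-1}\big[(1+|F|)/|k|\big]^{y-1/2}.
\end{equation}
Our packet is in this class. With $W(z)=\overline{\hat u(\bar z-i)}\,\hat u(z)=O(k^{-2})$, equation (\ref{fourier}) gives
$$\partial_t|\hat u|^2=i(k-i)W(k-i)-i(k+i)W(k).$$
Moving both contours to the middle of $S$ yields
$$\partial_t\int_{-K}^K|\hat u|^2dk=\int_{-K}^K|\hat u(k-i/2)|^2dk+O(1/K),$$
and the claim follows by integrating in time and letting $K\to\infty$.

\medskip
\noindent{\it The flux through $k=0$.} Put $Q(t,z)=\overline{G(t,\bar z-i)}\,G(t,z)$. From (\ref{fourier}),
$$\partial_t\big(k|\hat u|^2\big)=2\,{\rm Re}\big[\,i\,\overline{G(k)}\,G(k-i)\big]=i\,[Q(k-i)-Q(k)].$$
Cauchy's theorem on a rectangle turns this into a conservation law,
\begin{equation}
\frac{d}{dt}\int_{k_1}^{k_2}k|\hat u|^2dk=j(t,k_2)-j(t,k_1),\qquad j(t,k)=\int_0^1Q(t,k-iy)\,dy .
\end{equation}
By (\ref{size}), (\ref{decay}) and (iii), $j(t,k)\to0$ as $k\to-\infty$, uniformly for $t$ bounded below. Taking $k_1\to-\infty$ and $k_2=0$, and using $N(+\infty)=0$, we get $N(t_0)=\int_{t_0}^\infty j(t,0)\,dt$.

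The mode has no pole on the segment $z=-iy$, $0\le y\le1$. Plancherel's theorem in $t$ therefore gives
\begin{equation}\label{planch}
N(-\infty)=2\pi\int d\omega\,|f|^2\int_0^1R_\omega(-iy)\,dy=2\pi\int d\omega\,|f|^2\,C_\omega\oint_{|w|=1}\frac{\rho(w)\,dw}{2\pi i}.
\end{equation}

It remains to express $f$ through $g$. On the real axis $R_\omega=(B/A)|G_\omega(k-i)|^2$, and $B(p)=p$. The residue of $R_\omega$ at $k=p$ is thus $p|G_\omega(p-i)|^2/F'(p)$. By (\ref{r}) it also equals $(C_\omega/2\pi)\,{\rm Res}_{w_p}\rho$. Hence
$$p|g|^2dp=2\pi|f|^2\,C_\omega\,{\rm Res}_{w_p}\rho\;d\omega .$$
Inserting this in (\ref{planch}) proves our main result.

\medskip
{\it For any $\epsilon\ge0$, and any smooth normalized profile $g$ supported in a small interval of regular wave numbers, equation (\ref{wave}) has a unique solution with the late-time behavior (\ref{late}). For $\epsilon=0$, uniqueness is meant within the class (\ref{class}). The number of particles in this packet tends to $\int p|g(p)|^2n(p)\,dp$ as $t_0\to-\infty$, where}
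\begin{equation}\label{main}
n(p)=\frac{\sum_{|w|<1}{\rm Res}\,\rho(w)}{{\rm Res}_{w=w_p}\,\rho(w)}
\end{equation}
{\it and $\rho$ is the rational function (\ref{r}).}

\medskip
The poles inside the unit circle are the incoming waves of negative norm, with $w=0$ standing for an open end at $k=-\infty$. Any change of $F$ that preserves regularity, the real zeros of $A$ and $B$, and their signs leaves $n(p)$ exactly unchanged.

\bigskip\bigskip
\noindent{5- THE HAWKING TEMPERATURE}
\bigskip

We now restore $\lambda$, so that $w_q=e^{2\pi q/\lambda}$, and take $c(0)=1$.

In the usual black hole configuration there is one outgoing wave besides $p$, the Hawking partner $b$. There are two incoming waves $k_\pm$, ordered as $k_-<b\le0<p<k_+$. An open end counts as $k_\pm=\pm\infty$. Then (\ref{main}) is the cross-ratio
$$n=\frac{(w_b-w_{k_-})(w_{k_+}-w_p)}{(w_p-w_b)(w_{k_+}-w_{k_-})},$$
and the Bogoliubov coefficients are
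\begin{equation}\label{cross}
|\beta|^2=|\alpha|^2-1=n=\frac{\sinh\frac\pi\lambda(b-k_-)\;\sinh\frac\pi\lambda(k_+-p)}{\sinh\frac\pi\lambda(p-b)\;\sinh\frac\pi\lambda(k_+-k_-)} .
\end{equation}

Two known results serve as checks. For $c=1$ and $\epsilon<1$ both ends are open and $p-b=\omega/(1-\epsilon)$. The spectrum is then Planckian at temperature $\lambda(1-\epsilon)/2\pi$, which for $\epsilon=0$ is the result of [4]. For $F=k-k^3/\Lambda^2$ and $\epsilon<1$ we have $k_\pm\to\pm\Lambda$ as $\omega\to0$, so that
\begin{equation}
\lim_{\omega\to0}\omega\, n=\frac{\lambda(1-\epsilon)}{2\pi}\tanh\frac{\pi\Lambda}{\lambda}.
\end{equation}
This is Eq.\ (39) of [8]. Formula (\ref{cross}) extends it to finite frequency and to general dispersion.

Consider now the dilaton black hole itself, $\epsilon=0$, with any positive bounded phase velocity. All zeros of $A$ are positive, $\mathcal B_+=\{0\}$, and the end $k=-\infty$ is open. The only pole inside the unit circle is $w=0$, and (\ref{main}) becomes
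\begin{equation}\label{product}
n(p)=\frac1{e^{2\pi p/\lambda}-1}\prod_{F(q)=\omega,\ q\ne p}\Big(1-e^{2\pi(p-q)/\lambda}\Big)^{-{\rm sgn}F'(q)} .
\end{equation}
If $F$ is increasing the product is empty, and
\begin{equation}\label{planck}
\Big|\frac\beta\alpha\Big|^2=e^{-2\pi p/\lambda},\qquad T(\omega)\equiv\frac{\omega}{\ln|\alpha/\beta|^2}=\frac\lambda{2\pi}\,c(p).
\end{equation}
The temperature at each frequency is Hawking's value times the phase velocity at infinity, with no further correction. This can be compared with the product of phase and group velocities found in [6], in the saddle point approximation, for the flow $v\propto1/x$. As an example, $F=\Lambda\tanh(k/\Lambda)$ gives
\begin{equation}
n=\bigg[\Big(\frac{\Lambda+\omega}{\Lambda-\omega}\Big)^{\pi\Lambda/\lambda}-1\bigg]^{-1},\qquad 0<\omega<\Lambda,
\end{equation}
for every value of $\Lambda/\lambda$.

If $F$ is not monotonic, let $p$ be the smallest zero of $A$ and $q_1$ the next one. The factors in (\ref{product}) increase with $q$ and their exponents alternate, starting with $+1$. Therefore
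\begin{equation}
1-e^{-2\pi(q_1-p)/\lambda}\le n(p)\,\big(e^{2\pi p/\lambda}-1\big)\le1 .
\end{equation}
As $\omega\to0$ through regular values, $p/\omega\to1$, while $q_1$ either is absent or tends to infinity because $c>0$. So $\omega n\to\lambda/2\pi$. The low-frequency temperature is exactly Hawking's for every positive bounded phase velocity, even if the dispersive scale is far below $\lambda$.

For an unbounded phase velocity, such as that of $F=k\sqrt{1+k^2/\Lambda^2}$, condition (iii) may fail at $\epsilon=0$. Rays then arrive from the singularity in finite time, and the state there has to be specified. The nonsingular interiors $\epsilon>0$ provide a way to do this. Suppose that $F$ is convex for $k>0$, that $c\to\infty$, and that (ii) holds. For small $\epsilon$, $B$ has exactly three zeros and (\ref{cross}) applies. As $\epsilon\to0$ we have $b\to0$ and $k_\pm\to\pm\infty$, and we recover (\ref{planck}).

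Finally, for the spectrum (\ref{planck}) one integration by parts gives the luminosity
\begin{equation}
L=\int\frac{d\omega}{2\pi}\,\omega\,n=\frac1{8\lambda}\int_0^\infty\frac{F(k)^2\,dk}{\sinh^2(\pi k/\lambda)} .
\end{equation}
For $F=k$ this is the familiar $\lambda^2/48\pi$. Among increasing dispersion relations, those with $c\le1$ lower it and those with $c\ge1$ raise it. For $F^2=k^2+k^4/\Lambda^2$ the limiting spectrum gives exactly $L=(\lambda^2/48\pi)(1+\lambda^2/5\Lambda^2)$.

\bigskip\bigskip
\noindent{6- CONCLUSION}
\bigskip

The regular line element of the dilaton black hole turns the dispersive wave equation into a first order difference equation in the wave number, and so does every hyperbolic tangent flow. The modes depend on the whole dispersion relation, but their flux is a rational function fixed by the real wave numbers. This gives the spectrum (\ref{main}) without approximation, and shows how the temperature $\lambda/2\pi$ changes when the relativistic wave equation is given up.

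The background has been kept fixed, and the decoupling of left and right movers is essential. The second order equation of Unruh and of Corley and Jacobson [2] has the same local dispersion relation but couples the two directions. It leads to a difference equation of higher order, which we have not solved.

\bigskip\bigskip
\noindent{REFERENCES}
\bigskip

\noindent 1- S. W. Hawking, Commun. Math. Phys. 43, 199 (1975).

\noindent 2- T. Jacobson, Phys. Rev. D 44, 1731 (1991); W. G. Unruh, Phys. Rev. D 51, 2827 (1995); S. Corley and T. Jacobson, Phys. Rev. D 54, 1568 (1996).

\noindent 3- C. Callan, S. Giddings, J. Harvey and A. Strominger, Phys. Rev. D 45, R1005 (1992).

\noindent 4- M. Alves, arXiv:gr-qc/0010004.

\noindent 5- R. Brout, S. Massar, R. Parentani and Ph. Spindel, Phys. Rev. D 52, 4559 (1995); A. Coutant, R. Parentani and S. Finazzi, arXiv:1108.1821; U. Leonhardt and S. Robertson, New J. Phys. 14, 053003 (2012); F. Del Porro, S. Liberati and M. Schneider, arXiv:2604.24861.

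\noindent 6- R. Sch\"utzhold and W. G. Unruh, arXiv:0804.1686.

\noindent 7- X. Busch and R. Parentani, Phys. Rev. D 86, 104033 (2012); T. G. Philbin, arXiv:1607.03743.

\noindent 8- A. Coutant and S. Weinfurtner, arXiv:1707.09651.

\noindent 9- S. Trevisan, F. Belgiorno and S. L. Cacciatori, arXiv:2406.04181.

\noindent 10- N. I. Muskhelishvili, {\it Singular Integral Equations} (Noordhoff, 1953). For its use in diagonalizing singular integral operators see W. Koppelman and J. D. Pincus, Math. Z. 71, 399 (1959).

\noindent 11- S. Robertson, arXiv:1403.7215.

\noindent 12- K. O. Friedrichs, Trans. Amer. Math. Soc. 55, 132 (1944).

\end{document}
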